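\documentclass{amsart}
\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\des}{\Sigma(\sym{n})}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Sorting, Forests, and the Descent Algebra]
{A Short Proof of the Forest and Quiver Presentations of the Descent Algebra of the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bishop and Pfeiffer realized the descent algebra of $\sym{n}$ as a quotient of an algebra of labeled binary forests, and deduced a presentation on the quiver of restricted partition refinement. We prove both results directly from the definitions. The descent algebra acts on forests by sorting their trees, and this action produces the quotient map. The edges of the quiver act on compositions as derivations, and a short induction on the larger of two adjacent parts shows that the vertices and edges generate the algebra. The proof uses no prior knowledge of the idempotents or the radical of the descent algebra, and no theory of free Lie algebras.
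\end{abstract}

\maketitle

\section{Introduction}\label{IntroductionSection}
Let $n$ be a positive integer and let $k$ be a field in which $n!\ne0$, for instance any field of characteristic zero. We multiply permutations as functions. Given a composition $q=q_1q_2\cdots q_m$ of $n$, cut $1,2,\ldots,n$ into consecutive intervals of lengths $q_1,q_2,\ldots,q_m$ and let $x_q\in k\sym{n}$ be the sum of the permutations that increase on each interval. These permutations are the shortest representatives of the left cosets of a Young subgroup. The $x_q$ are linearly independent, being unitriangularly related to the sums of the permutations with a given descent set. Their span $\des$ is the {\em descent algebra}, which Solomon \cite{solomon} showed in 1976 to be a subalgebra of $k\sym{n}$.

The description of the quiver of $\des$ goes back to the 1989 article of Garsia and Reutenauer \cite{gr}. Blessenohl and Laue \cite{bl1,bl2} later determined the powers of the radical, and Schocker \cite{schocker} read off the quiver from their results. The brief derivation by Novelli, Saliola, and Thibon \cite[\S3]{nst} also takes the theorem of Blessenohl and Laue as input. In 2008 Saliola \cite{saliola} obtained the quiver, whenever $n!\ne0$ in $k$, from an equivariant presentation of the face algebra of the braid arrangement.

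Pfeiffer \cite{pfeiffer}, building on the idempotents of Bergeron, Bergeron, Howlett, and Taylor \cite{bbht}, constructed the descent algebra of any finite Coxeter group from orbits of chains of sets of simple reflections. For $\sym{n}$, Bishop and Pfeiffer \cite{bp} recast this construction in terms of an algebra $k\mathcal{L}_n$ of orbit sums of labeled forests and a linear map $\Delta$ that expands a forest into a combination of compositions. They also defined an anti-homomorphism $\iota:kQ_n\to k\mathcal{L}_n$, where $Q_n$ is the quiver on the partitions of $n$ whose edges merge two unequal parts. All these objects are defined below. Our purpose is to give a simple proof of their main result \cite[Theorem~7 and Proposition~22]{bp}.

\begin{theorem}[Bishop and Pfeiffer]\label{Main}\leavevmode
\begin{enumerate}
\item\label{ForestPart} The kernel of $\Delta$ on $k\mathcal{L}_n$ is an ideal, and $k\mathcal{L}_n/\ker\Delta\cong\des^{\mathsf{op}}$.
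\item\label{QuiverPart} The kernel $I$ of $\Delta\circ\iota$ is an ideal of $kQ_n$ lying in the span of the paths of length at least two, and $kQ_n/I\cong\des$. Hence the ordinary quiver of $\des$ is $Q_n$.
\end{enumerate}
\end{theorem}

In \cite{bp} the field has characteristic zero, and part (\ref{ForestPart}) is deduced from the main theorem of \cite{pfeiffer}. Part (\ref{QuiverPart}) is then proved by rewriting forests with the Jacobi identity, choosing a preferred labeling, and establishing triangularity for a total order on trees. Here the appeal to \cite{pfeiffer} is replaced by the computation in Proposition~\ref{Psi}. The rewriting, labeling, and ordering are all replaced by Lemma~\ref{Exchange}, which concerns only compositions. As far as we know, these two arguments are new. The other ingredients are known, and we credit and prove them where they occur. The conjecture of \cite{bp} on generators of $I$ is not addressed.

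The paper is organized around the following diagram, in which $C_n$ is the set of compositions of $n$ and $u$ is their sum.
\[\xymatrix{
kQ_n\ar[r]^\iota&k\mathcal{L}_n\ar[r]^\psi\ar[dr]_\Delta&\des\ar[d]^{x\,\mapsto\,u\star x}\\
&&kC_n
}\]
In \S\ref{SortingSection} we define the sorting action $\star$ and check that the vertical map is bijective. Forests are introduced in \S\ref{ForestSection}. In \S\ref{DeltaSection} we show that the map $\psi$ completing the triangle reverses products. In \S\ref{QuiverSection} we define $Q_n$ and $\iota$, and in \S\ref{ProofSection} we show that $\Delta\circ\iota$ is onto, which yields both parts of the theorem at once. The case $n=6$ is worked out in \S\ref{ExampleSection}.

\section{Words, rearrangement, and sorting}\label{SortingSection}
Consider an alphabet in which each letter has a {\em value} in $\mathbb{N}=\{1,2,\ldots\}$. The entries $Y_i$ of a word $Y=Y_1\cdots Y_j$ are its {\em parts}, and the value of $Y$ is the sum of their values. The group $\sym{j}$ acts on the right of words with $j$ parts by
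\[Y.\sigma=Y_{\sigma(1)}\cdots Y_{\sigma(j)}.\]
We call $Y.\sigma$ a {\em rearrangement} of $Y$ and write $[Y]$ for the sum of the distinct rearrangements. A {\em composition} is a word in the alphabet $\mathbb{N}$, where each number is its own value. A {\em partition} is a composition up to rearrangement.

Let $Y$ be a word of value $n$ and let $q=q_1\cdots q_m\in C_n$. A {\em $q$-coloring} $f$ of $Y$ gives each part one of the colors $1,\ldots,m$, so that the parts of color $i$ have total value $q_i$. Let $Y_f$ be the word obtained by sorting the parts by increasing color, with parts of equal color kept in their original order. We put
\[Y\star x_q=\sum_f Y_f,\]
summed over all $q$-colorings, and extend bilinearly. For example, $121\star x_{31}=121+211$. This is the rule by which $x_q$ acts on a product of homogeneous Lie polynomials \cite[Theorem~2.1]{gr}; see also \cite[\S3]{nst}. Here it serves as a definition.

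\begin{proposition}\label{Module}
For any alphabet, $\star$ makes the span of the words of value $n$ a right $\des$-module.
\end{proposition}

\begin{proof}
The identity $x_n$ acts trivially. Sorting $Y$ by a $p$-coloring $f$ and then by a $q$-coloring $g$ is the same as sorting once by the pair of colors $(g,f)$ in lexicographic order. Let $M_{st}$ be the total value of the parts on which $(g,f)=(s,t)$. Then $M$ is a matrix of nonnegative integers with row sums $q$ and column sums $p$. Let $r(M)$ be the composition formed by its nonzero entries, read row by row. The pairs $(g,f)$ with a given matrix $M$ correspond bijectively to the $r(M)$-colorings of $Y$. Summing over all matrices with these row and column sums gives
\begin{equation}\label{TwoSorts}
(Y\star x_p)\star x_q=Y\star\sum_M x_{r(M)}.
\end{equation}

Now take for $Y$ a word of $n$ distinct letters of value one. On $Y$ and its rearrangements, $\star$ is the restriction of the rearrangement action of $k\sym{n}$. Since $Y.x$ determines $x\in k\sym{n}$, equation \eqref{TwoSorts} shows that $\sum_Mx_{r(M)}=x_px_q$. Substituting this into \eqref{TwoSorts} for an arbitrary alphabet completes the proof.
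\end{proof}

The formula for $x_px_q$ recovered here is \cite[Proposition~1.1]{gr}, and the argument is essentially Bidigare's \cite{bidigare}.

\begin{lemma}\label{Free}
Let $u=\sum_{w\in C_n}w$. Then $x\mapsto u\star x$ is a bijection $\des\to kC_n$.
\end{lemma}

\begin{proof}
Let $q$ have $m$ parts. A composition with fewer than $m$ parts has no $q$-coloring. A $q$-coloring of a composition $w$ with exactly $m$ parts is a permutation $f\in\sym{m}$ with $w_i=q_{f(i)}$ for all $i$, and then $w_f=q$. Each $f$ occurs for exactly one $w$. Thus $u\star x_q$ equals $m!\,q$ plus a combination of compositions with more than $m$ parts. The map is therefore triangular with nonzero diagonal entries.
\end{proof}

\section{Forests and their orbits}\label{ForestSection}
The definitions in this section are those of \cite{bp}. A {\em tree} is a {\em leaf} $a\in\mathbb{N}$ or a {\em node} $(U,V)$, where $U$ and $V$ are trees. Its value is the sum of its leaves. A {\em forest} $X$ of {\em length} $l$ is a word of trees having $l$ nodes in all, with the nodes labeled $1,\ldots,l$ so that labels increase away from the roots. Two compositions are attached to $X$. The {\em foliage} $\underline{X}$ lists its leaves from left to right, and the {\em squash} $\overline{X}$ lists the values of its parts. Let $L_n$ be the set of forests of value $n$. Those of length zero are the elements of $C_n$.

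If $\underline{X}=\overline{Y}$, then $X\bullet Y$ is formed by substituting the parts of $Y$, in order, for the leaves of $X$, after adding the length of $X$ to each label of $Y$. Otherwise $X\bullet Y=0$. For example, with labels written as subscripts,
\[\bigl((1,3)_1\;3\bigr)\bullet\bigl(1\;(1,2)_1\;3\bigr)=(1,(1,2)_2)_1\;3.\]
This product makes $kL_n$ an associative algebra with identity $u$. We put $\mathcal{L}_n=\{[X]:X\in L_n\}$. Thus $k\mathcal{L}_n$ consists of the elements of $kL_n$ whose coefficients are constant on rearrangement classes. In particular it contains $u$.

\begin{proposition}\label{Subalgebra}
The space $k\mathcal{L}_n$ is closed under $\bullet$.
\end{proposition}

\begin{proof}
Let $X,Y\in L_n$ and let $l$ be the length of $X$. A forest $Z$ of length at least $l$ has exactly one factorization $Z=Z'\bullet Z''$ with $Z'$ of length $l$, since the parts of $Z''$ must be the maximal subtrees of $Z$ containing none of the labels $1,\ldots,l$. The coefficient of $Z$ in $[X]\bullet[Y]$ is one if $Z'$ and $Z''$ are rearrangements of $X$ and $Y$, and zero otherwise. Rearranging $Z$ only rearranges $Z'$ and $Z''$, so it preserves this coefficient.
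\end{proof}

As $L_n$ is a set of words closed under rearrangement, $kL_n$ is a $\des$-module by Proposition~\ref{Module}. Let $z\in k\mathcal{L}_n$ and let $w\in C_n$ have $j$ parts. Then $w\bullet z$ is the sum of the terms of $z$ with squash $w$. Because the coefficients of $z$ are constant on rearrangement classes,
\begin{equation}\label{Equivariant}
(w.\sigma)\bullet z=(w\bullet z).\sigma\qquad\text{for all }\sigma\in\sym{j}.
\end{equation}
The colorings of a forest, and the permutations that sort them, depend only on its squash. Summing \eqref{Equivariant} over these permutations gives
\begin{equation}\label{Commute}
(w\star x)\bullet z=(w\bullet z)\star x\qquad\text{for all }x\in\des.
\end{equation}

\section{The difference operator}\label{DeltaSection}
The linear map $\Delta:kL_n\to kC_n$ ignores labels and reads each node as a commutator in the free associative algebra on $\mathbb{N}$. That is, it fixes leaves and satisfies
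\[\Delta\bigl((U,V)\bigr)=\Delta(U)\Delta(V)-\Delta(V)\Delta(U),\qquad
\Delta(X_1\cdots X_j)=\Delta(X_1)\cdots\Delta(X_j).\]
It can be computed one node at a time. A forest of positive length has the form $X=A\,(U,V)_1\,B$, where $A$ and $B$ are possibly empty words of trees. Put
\[\delta(X)=AUVB-AVUB,\]
with all labels lowered by one, and let $\delta$ fix compositions. Then $\Delta\circ\delta=\Delta$. Since the forests in $L_n$ have length less than $n$, it follows that $\Delta=\delta^n$. This agrees with the definition of $\Delta$ in \cite{bp}.

The second identity in the next lemma is the forest form of Pfeiffer's representation of the orbit algebra on the elements of length zero \cite{pfeiffer}.

\begin{lemma}\label{DeltaRules}
For all $y\in kL_n$, $x\in\des$, and $z\in k\mathcal{L}_n$ we have
\begin{align}
\Delta(y\star x)&=\Delta(y)\star x,\label{DeltaStar}\\
\Delta(y\bullet z)&=\Delta\bigl(\Delta(y)\bullet z\bigr).\label{DeltaBullet}
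\end{align}
\end{lemma}

\begin{proof}
We may take $y$ to be a forest $X$. For \eqref{DeltaStar} it suffices to show that $\delta(X)\star x_q=\delta(X\star x_q)$ when $X=A\,(U,V)_1\,B$. Pair the $q$-colorings of $AUVB$ with those of $AVUB$ by letting each part keep its color. If $U$ and $V$ have different colors, then the two sorted words are equal and cancel in $\delta(X)\star x_q$. The remaining pairs correspond to the $q$-colorings $f$ of $X$. For these, $U$ and $V$ are still adjacent after sorting, and the pair contributes $\delta(X_f)$. This proves \eqref{DeltaStar}.

For \eqref{DeltaBullet} let $w=\underline{X}$ have $j$ parts. Replace the leaves of $X$ by distinct noncommuting variables $t_1,\ldots,t_j$ and expand all the commutators. The result is $(t_1\cdots t_j).d$ for some $d\in k\sym{j}$. If $Y=Y_1\cdots Y_j$ is any forest with squash $w$, then substituting $\Delta(Y_i)$ for $t_i$ gives $\Delta(X\bullet Y)=\Delta(Y.d)$. In particular $\Delta(X)=w.d$. By \eqref{Equivariant},
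\[\Delta(X\bullet z)=\Delta\bigl((w\bullet z).d\bigr)
=\Delta\bigl((w.d)\bullet z\bigr)=\Delta\bigl(\Delta(X)\bullet z\bigr).\qedhere\]
\end{proof}

By Lemma~\ref{Free} there is a unique linear map $\psi:k\mathcal{L}_n\to\des$ such that
\[u\star\psi(z)=\Delta(z)\qquad\text{for all }z\in k\mathcal{L}_n.\]
Its kernel is the kernel of $\Delta$ on $k\mathcal{L}_n$, and $\psi(u)=1$.

\begin{proposition}\label{Psi}
The map $\psi$ is an anti-homomorphism of algebras.
\end{proposition}

\begin{proof}
Let $y,z\in k\mathcal{L}_n$. Using \eqref{DeltaBullet}, then \eqref{Commute} together with $u\bullet z=z$, and then \eqref{DeltaStar}, we find
\[\Delta(y\bullet z)=\Delta\bigl((u\star\psi(y))\bullet z\bigr)
=\Delta\bigl(z\star\psi(y)\bigr)=\Delta(z)\star\psi(y).\]
The right side is $u\star\bigl(\psi(z)\psi(y)\bigr)$ by Proposition~\ref{Module}. Hence $\psi(y\bullet z)=\psi(z)\psi(y)$.
\end{proof}

\section{The quiver and its derivations}\label{QuiverSection}
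The vertices of $Q_n$ are the partitions of $n$. For each pair $a<b$ in $\mathbb{N}$ and each possibly empty partition $r$ of $n-a-b$, there is an edge $e$ from $p=a\,b\,r$ to $q=(a+b)\,r$. We say that $e$ {\em merges} $a$ and $b$. The vertices $p$ and $q$ determine $a$ and $b$, so $Q_n$ has no multiple edges. We compose paths from left to right, so that $e=peq$ in the path algebra $kQ_n$. Following \cite{bp}, define $\iota$ on vertices and edges by
\[\iota(p)=[p]\qquad\text{and}\qquad\iota(e)=[(a,b)_1\,r].\]
The elements $[p]$ are orthogonal idempotents with sum $u$, and $\iota(e)=[q]\bullet\iota(e)\bullet[p]$. Therefore $\iota$ extends to an anti-homomorphism $kQ_n\to k\mathcal{L}_n$. For edges, the next statement is \cite[Lemma~9]{bp}.

\begin{lemma}\label{Nonzero}
No vertex or edge of $Q_n$ lies in the kernel of $\Delta\circ\iota$.
\end{lemma}

\begin{proof}
For a vertex we have $\Delta([p])=[p]\ne0$. For the edge $e$ above,
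\[\Delta(\iota(e))=\sum(vabv'-vbav'),\]
summed over the pairs of compositions $v,v'$ such that $vv'$ is a rearrangement of $r$. Since $vabv'$ precedes $vbav'$ lexicographically, the first composition to occur in this order occurs only with a plus sign. It occurs at most $n$ times, so its coefficient is nonzero in $k$.
\end{proof}

For $a<b$ let $\partial_{ab}$ be the derivation of the free associative algebra on $\mathbb{N}$ that sends the letter $a+b$ to $ab-ba$ and every other letter to zero. Thus $\partial_{ab}(w)$ is the sum of all the ways to replace one part $a+b$ of $w$ by $ab-ba$. These derivations correspond under $\Delta$ to the branch operators of \cite[\S8]{bp}.

\begin{lemma}\label{Stable}
The subspace $\Delta(\iota(kQ_n))$ of $kC_n$ is stable under every $\partial_{ab}$.
\end{lemma}

\begin{proof}
Let $e_{ab}$ be the sum of the edges merging $a$ and $b$. Then $\iota(e_{ab})$ is the sum of all forests in $L_n$ whose only node is $(a,b)_1$. Hence $\Delta(w\bullet\iota(e_{ab}))=\partial_{ab}(w)$ for $w\in C_n$. By \eqref{DeltaBullet}, every $P\in kQ_n$ satisfies
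\begin{equation}\label{EdgeAction}
\Delta(\iota(e_{ab}P))=\Delta\bigl(\iota(P)\bullet\iota(e_{ab})\bigr)
=\partial_{ab}\bigl(\Delta(\iota(P))\bigr),
\end{equation}
which proves the lemma.
\end{proof}

\section{Proof of the presentation}\label{ProofSection}
Let $C_{n,j}$ be the set of compositions of $n$ with $j$ parts, so that $C_{n,0}$ is empty. For $j\ge1$ put
\[D_j=\sum_{a<b}\partial_{ab}(kC_{n,j-1})\subseteq kC_{n,j}.\]

\begin{lemma}\label{Exchange}
Every element of $C_{n,j}$ is congruent modulo $D_j$ to all its rearrangements.
\end{lemma}

\begin{proof}
It suffices to show that $v(ab-ba)v'\equiv0$ whenever $a<b$ and $vabv'\in C_{n,j}$. We use descending induction on $b$, the claim being vacuous for $b\ge n$. Put $c=a+b$. Since $c>b$, the induction hypothesis lets us move a part $c$ past any neighboring part without changing the class of a composition modulo $D_j$. Suppose that $vv'$ has $m$ parts equal to $c$, and let $s$ and $t$ be obtained from $v$ and $v'$ by deleting them. Then
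\[v(ab-ba)v'\equiv s\,c^i(ab-ba)c^{m-i}\,t\qquad\text{for }0\le i\le m,\]
where $c^i$ denotes $i$ consecutive parts $c$. As $s$ and $t$ have no part $c$, adding these congruences gives
\[(m+1)\cdot v(ab-ba)v'\equiv\partial_{ab}(s\,c^{m+1}t)\equiv0.\]
Finally $m+1\le n$, so $m+1$ is invertible in $k$.
\end{proof}

\begin{proposition}\label{Onto}
The map $\Delta\circ\iota:kQ_n\to kC_n$ is surjective.
\end{proposition}

\begin{proof}
Suppose by induction on $j$ that the image contains $C_{n,j-1}$. Then it contains $D_j$ by Lemma~\ref{Stable}. For $w\in C_{n,j}$ it also contains $[w]$, which is the image of a vertex. By Lemma~\ref{Exchange} we have $[w]\equiv Nw$ modulo $D_j$, where $N$ is the number of rearrangements of $w$. Since $N$ divides $n!$, the image contains $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemma~\ref{Free} and Propositions~\ref{Psi} and~\ref{Onto}, the map $\psi\circ\iota:kQ_n\to\des$ is a surjective homomorphism with kernel $I$. Hence $kQ_n/I\cong\des$. It follows also that the anti-homomorphism $\psi$ is surjective. Its kernel is that of $\Delta$, which proves part (\ref{ForestPart}).

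Let $R$ be the ideal of $kQ_n$ spanned by the paths of positive length. Being an ideal, $I$ is the sum of the spaces $pIq$ over all vertices $p$ and $q$. Each edge lowers the number of parts by one, so all paths from $p$ to $q$ have the same length. If this length is zero or one, then there is only one such path, and $pIq=0$ by Lemma~\ref{Nonzero}. Therefore $I\subseteq R^2$. Since $R^n=0$ and $kQ_n/R$ is a product of copies of $k$ indexed by the vertices, the radical of $kQ_n/I$ is $R/I$. The radical modulo its square is then $R/R^2$, which has the edges as a basis. Thus $Q_n$ is the ordinary quiver, and part (\ref{QuiverPart}) is proved.
\end{proof}

\section{An example}\label{ExampleSection}
Take $n=6$. To exchange the first two parts of $123$, the proof of Lemma~\ref{Exchange} first moves the part $3$, using $\partial_{13}$ and $\partial_{23}$, and then applies $\partial_{12}$ to $33$. The resulting identity is
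\[123-213=\tfrac12\bigl(\partial_{12}(33)+\partial_{13}(42-24)+\partial_{23}(15-51)\bigr).\]

Equation \eqref{EdgeAction} also computes the relations. It says that the image under $\Delta\circ\iota$ of a path ending at $q$ is found by applying to $[q]$ the derivations of its edges, last edge first. The two paths from $1122$ to $6$ are
\[1122\to123\to24\to6\qquad\text{and}\qquad1122\to123\to15\to6.\]
With labels omitted, their images are
\[\partial_{12}\partial_{13}\partial_{24}(6)=\Delta\bigl((2,(1,(1,2)))\bigr)
\quad\text{and}\quad
\partial_{12}\partial_{23}\partial_{15}(6)=\Delta\bigl((1,(2,(1,2)))\bigr).\]
Both expand to $2211-1122$ plus twice $1212-2121$, so the difference of the two paths lies in $I$. The quiver $Q_6$ has $33$ paths, counting its $11$ vertices, while $\Sigma(\sym{6})$ has dimension $32$. By Theorem~\ref{Main} this difference spans $I$, in agreement with the single relation recorded for $n=6$ in \cite{bp} and \cite{el}.

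\end{document}
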